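\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline\Omega}

\begin{document}

\title[Boundedness for cross-diffusive SIS models]{A short proof of global existence and boundedness for two frequency-dependent SIS epidemic models with cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with two SIS epidemic models in which susceptible individuals move down the gradient of the infected density. Li, Peng and Xiang proved that their classical solutions are global, bounded, and ultimately bounded independently of the initial data, in every dimension and for every strength of the cross-diffusion. We deduce the whole theorem from one short estimate, which bounds the solution at a given time by the total population shortly before. No Moser iteration, $L^p$ interpolation or separate large-time argument is needed. The proof also gives an explicit entering time and a better dependence on the diffusion rate of the infected. As an application, we show that the disease dies out whenever $\mathcal R_0\le1$.
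\end{abstract}

\maketitle

\section{Introduction}

We consider the cross-diffusive SIS epidemic models
\begin{equation}\label{SIS}
\begin{cases}
\displaystyle S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)+\theta(\Lambda-S)-\beta\frac{SI}{S+I}+\gamma I,&x\in\Omega,\ t>0,\\[6pt]
\displaystyle I_t=d_I\Delta I+\beta\frac{SI}{S+I}-\gamma I,&x\in\Omega,\ t>0,\\[4pt]
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,\\[2pt]
S(x,0)=S_0(x),\quad I(x,0)=I_0(x),&x\in\Omega,
\end{cases}
\end{equation}
with $\theta=0$ in the first model and $\theta=1$ in the second. The habitat $\Omega\subset\mathbb R^n$, $n\ge1$, is a smooth bounded domain, and $S$ and $I$ are the densities of susceptible and infected individuals. The motilities $d_S,d_I$ and the sensitivity $\chi$ are positive constants. The rates of transmission $\beta$, recovery $\gamma$ and recruitment $\Lambda$ are positive H\"older continuous functions of $x\in\Ob$. The quotient $SI/(S+I)$ is read as $0$ when $S=I=0$. The initial data satisfy
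\begin{equation}\label{initial}
0\le S_0\in C(\Ob),\qquad 0\le I_0\in W^{1,\infty}(\Omega),\qquad I_0\not\equiv0.
\end{equation}
When $\theta=0$, the total population keeps its initial value
$$N=\int_\Omega(S_0+I_0)\,dx,$$
which is then regarded as a given parameter, as in \cite{LPX}.

Without cross-diffusion, the first model is due to Allen et al.\ \cite{Allen}, and the second was analyzed by Li, Peng and Wang \cite{LPW}. A cross-diffusion term can cause blow-up in Keller--Segel systems \cite{Win13}. Li, Peng and Xiang \cite[Theorem 2.3]{LPX} proved that it never does so in \eqref{SIS}, and based their study of the dynamics on this theorem. Other cross-diffusive SIS models have since been treated in \cite{CW,LX,LSTZ}.

The proof in \cite{LPX} bounds in turn the total population, $I$, $\nabla I$ and $S$. The bound for $I$ comes from the iteration theorem of Alikakos \cite{Al}, and its dependence on $d_I$ from a Moser iteration that is not written out. The bounds for $\nabla I$ and $S$ use four $L^p$-$L^q$ semigroup estimates \cite{Win10}, the spectral gap, and interpolation with an exponent $p>n$. To remove the dependence on the initial data, the chain is run a second time, starting from a lemma of Peng and Zhao \cite{PZ}. Li and Xiang \cite{LX} extended the semigroup and interpolation method to power-like incidence. We are not aware of a simpler proof for \eqref{SIS} in the literature.

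Our purpose is to give one; see Theorem \ref{main}. We keep from \cite{LPX} the order of the estimates and the computation of the total population, but we look back only a short time. Over such a time $I$ lies below a fixed multiple of a solution of the heat equation, so its $L^1$ bound gives an $L^\infty$ bound in one line. Over a still shorter time $h$, the cross-diffusion term carries a factor $\sqrt h$ and can be absorbed. The resulting estimate \eqref{key} does not contain the initial data. It therefore yields global existence, boundedness and ultimate boundedness together, for both models.

The devices involved are classical. The time-weighted supremum is borrowed from the theory of semilinear heat equations with singular data \cite{We,BC}. For Duhamel estimates for equations with drift in $\mathbb R^n$, see \cite{BCCS,CGYZ}. Apart from the maximum principle, we quote only two facts from parabolic theory, both linear: the Gaussian bound for the Neumann heat kernel, and Schauder solvability. The latter is needed only for local existence, which \cite{LPX} refers to the literature and which we prove for completeness.

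Section 2 contains the proof of the boundedness theorem. In Section 3 we apply it to the extinction of the disease.

\section{Global Existence and Boundedness}

In this section we first collect the linear tools, then construct the local solution, and finally prove the main theorem. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|u\|_{1,\infty}=\|u\|_\infty+\|\nabla u\|_\infty$, and $u(t)=u(\cdot,t)$. The maximum and minimum of $\beta$ on $\Ob$ are $\beta^*$ and $\beta_*$, and likewise for $\gamma$. The two quoted facts are as follows.

\smallskip
\noindent(G) The Neumann heat kernel $G(t,x,y)$ of $\Omega$ is smooth and positive on $(0,\infty)\times\Ob\times\Ob$, is symmetric in $x,y$, and has integral $1$ in $y$. For some $K=K(n,\Omega)\ge1$,
\begin{equation}\label{gauss}
G(t,x,y)+\sqrt t\,|\nabla_xG(t,x,y)|\le Kt^{-n/2}e^{-|x-y|^2/(Kt)},\qquad 0<t\le1.
\end{equation}
See \cite{EI,Mora}; a proof of \eqref{gauss} in exactly this form is given in \cite[Lemma 2.2]{SWY}.

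\smallskip
\noindent(S) If $d>0$, $0<\alpha<1$ and $b,b_0,F\in C^{\alpha,\alpha/2}(\Ob\times[a,T])$, then the problem $u_t=d\Delta u+b\cdot\nabla u+b_0u+F$, $\partial_\nu u=0$, $u(a)=0$ has a solution in $C^{2+\alpha,1+\alpha/2}(\Ob\times[a,T])$. See \cite[Theorem IV.5.3]{LSU}.

\smallskip
For $d>0$, define
$$P_tu=\int_\Omega G(td,\cdot,y)u(y)\,dy,\qquad Q_tW=-\int_\Omega\nabla_yG(td,\cdot,y)\cdot W(y)\,dy.$$
Then $P_tP_s=P_{t+s}$ and $P_tQ_s=Q_{t+s}$. Moreover, $Q_tW=P_t(\nabla\cdot W)$ if $W$ is a $C^1$ field with $W\cdot\nu=0$ on $\partial\Omega$. A superscript $S$ or $I$ will indicate that $d=d_S$ or $d=d_I$.

\begin{lemma}\label{heat}
There is $c=c(n,\Omega,d)$ such that, for $0<t\le1$,
\begin{enumerate}
\item[(i)] $\|P_tu\|_\infty\le\|u\|_\infty$ and $\|P_tu\|_\infty\le K\big(1+\frac1{td}\big)^{n/2}\|u\|_1$;
\item[(ii)] $\|\nabla P_tu\|_\infty\le ct^{-1/2}\|u\|_\infty$ and $\|Q_tW\|_\infty\le ct^{-1/2}\|W\|_\infty$;
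\item[(iii)] $\|P_tu\|_{1,\infty}\le c\|u\|_{1,\infty}$ and $\|P_tu-u\|_\infty\le ct^{1/4}\|u\|_{C^{1/2}(\Ob)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The semigroup law gives $G(t,\cdot,\cdot)\le K$ for $t\ge1$, and (i) follows from (G). By smoothness, \eqref{gauss} holds for $0<t\le d$ with a larger constant. Integrating it gives (ii). Integrating it against $|u(y)-u(x)|$ gives (iii), because $\int_\Omega G\,dy=1$ and $\int_\Omega\nabla_xG\,dy=0$.
\end{proof}

Let $q=SI/(S+I)$ if $S,I>0$, and $q=0$ otherwise. This function is Lipschitz on $\mathbb R^2$, since it is continuous and its partial derivatives lie in $[0,1]$ in the open quadrant. We denote the reaction terms by
$$f=\beta q-\gamma I,\qquad g=\theta(\Lambda-S)-f.$$
Duhamel's formula for \eqref{SIS}, started at time $a$, reads
\begin{align}
S(t)&=P^S_{t-a}S(a)+\int_a^t\big[\chi Q^S_{t-s}(S\nabla I)(s)+P^S_{t-s}g(s)\big]ds,\label{DS}\\
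I(t)&=P^I_{t-a}I(a)+\int_a^tP^I_{t-s}f(s)\,ds.\label{DI}
\end{align}
By a classical solution on $[0,T)$ we mean a nonnegative solution with components in $C(\Ob\times[0,T))\cap C^{2,1}(\Ob\times(0,T))$. We also set
$$\kappa=1+\frac1{2\beta^*},\qquad\delta=\min\Big\{\frac12,\frac{\gamma_*}{1+2\beta^*}\Big\},\qquad y_0=\int_\Omega(S_0+\kappa I_0)\,dx.$$
As in \cite{LPX}, $\tilde N=N$ if $\theta=0$, and $\tilde N=y_0+\delta^{-1}\|\Lambda\|_1$ if $\theta=1$.

The next lemma is the usual local theory (cf.\ \cite{HW}). A reader who accepts it may go directly to Theorem \ref{main}.

\begin{lemma}\label{local}
Under \eqref{initial}, problem \eqref{SIS} has a unique classical solution on a maximal interval $[0,T_{\max})$. It is positive on $\Ob\times(0,T_{\max})$, and $\|S(t)\|_\infty+\|I(t)\|_{1,\infty}$ is bounded on compact subsets of $[0,T_{\max})$. If this quantity is bounded on the whole interval, then $T_{\max}=\infty$. Moreover,
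\begin{equation}\label{comp}
I(t)\le e^{\beta^*(t-a)}P^I_{t-a}I(a),\qquad0\le a<t<T_{\max},
\end{equation}
and
\begin{equation}\label{mass}
\int_\Omega(S+I)(t)\,dx\ \begin{cases}=N&\text{if }\theta=0,\\ \le y_0e^{-\delta t}+\delta^{-1}\|\Lambda\|_1&\text{if }\theta=1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence and uniqueness.} For $T\le1$, let $X_T$ be the Banach space of pairs $(S,I)\in C(\Ob\times[0,T])^2$ with finite norm $\sup_t(\|S(t)\|_\infty+\|I(t)\|_{1,\infty})$. Consider its closed ball of radius $R=1+\|S_0\|_\infty+c\|I_0\|_{1,\infty}$. On this ball, $f$, $g$ and $S\nabla I$ are bounded Lipschitz maps into $L^\infty$. By Lemma \ref{heat}, the integrals in \eqref{DS}--\eqref{DI} with $a=0$ define a map into $X_T$ whose bound and Lipschitz constant are at most $C(R)\sqrt T$. The contraction principle thus solves \eqref{DS}--\eqref{DI} for a time depending only on $R$. The same estimate gives uniqueness, and restarting gives a maximal solution with the stated continuation property.

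Every classical solution coincides with this one. Indeed, it satisfies \eqref{DS}--\eqref{DI} for $a>0$. Letting $a\to0$ in \eqref{DI} and using Lemma \ref{heat}, we see that $\nabla I$ is bounded near $t=0$. We may then let $a\to0$ in \eqref{DS} too.

\emph{Regularity.} Let $0<a<T<T_{\max}$. Since $Q_t=P_{t/2}Q_{t/2}$, Lemma \ref{heat} gives $\|\nabla Q_tW\|_\infty\le Ct^{-1}\|W\|_\infty$ for $t\le1$. As $\|u\|_{C^{1/2}}^2\le C\|u\|_\infty\|u\|_{1,\infty}$, both $P_t$ and $Q_t$ map $L^\infty$ into $C^{1/2}(\Ob)$ with norm at most $Ct^{-3/4}$. So $S(t)$ and $I(t)$ are bounded in $C^{1/2}(\Ob)$ for $t\in[a,T]$. Starting \eqref{DS} at $t$ and using Lemma \ref{heat}(iii), we get
$$\|S(t+h)-S(t)\|_\infty\le\|P^S_hS(t)-S(t)\|_\infty+C\sqrt h\le Ch^{1/4}$$
for small $h$, and likewise for $I$. Hence $S,I,f,g\in C^{\alpha,\alpha/2}(\Ob\times[a,T])$ for some $\alpha\in(0,\frac12]$.

By Fubini's theorem, $v=(t-a)I$ and $w=(t-a)S$ satisfy the Duhamel formulas of the linear Neumann problems
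\begin{align*}
v_t&=d_I\Delta v+(t-a)f+I,&v(a)&=0,\\
w_t&=d_S\Delta w+\chi\nabla\cdot(w\nabla I)+(t-a)g+S,&w(a)&=0.
\end{align*}
Each formula has only one bounded solution, by Lemma \ref{heat}(ii) on short intervals. Thus $v$ is the solution provided by (S). As $a$ is arbitrary, $\nabla I$ and $\Delta I$ are H\"older continuous for $t>0$, and (S) then applies to $w$ as well. So $(S,I)$ has the required regularity and satisfies the equations, with reaction terms $g$ and $f$, and the boundary conditions.

\emph{Positivity.} We have $f=BI$ with $-\gamma^*\le B\le\beta^*$. The maximum principle gives $I\ge0$, and then both \eqref{comp} and $I(t)\ge e^{-\gamma^*t}P^I_tI_0>0$. Consequently, for $t>0$, we have $g>0$ wherever $S\le0$. Testing the $S$-equation with $S_-=\max\{-S,0\}$ gives
$$\frac12\frac d{dt}\int_\Omega S_-^2\le-d_S\int_\Omega|\nabla S_-|^2-\chi\int_\Omega S_-\nabla I\cdot\nabla S_-\le\frac{\chi^2\|\nabla I\|_\infty^2}{4d_S}\int_\Omega S_-^2,$$
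so $S\ge0$. At a zero of $S$ with $t>0$ we would have $S_t=0$, $\nabla S=0$ and $\Delta S\ge0$; at boundary points this uses $\partial_\nu S=0$. The equation would then give $g\le0$, which is impossible.

\emph{Total population.} For $\theta=0$, add the equations and integrate. For $\theta=1$, since $q\le S$, the function $y=\int_\Omega(S+\kappa I)\,dx$ satisfies
$$y'=\int_\Omega\Big(\Lambda-S+\frac f{2\beta^*}\Big)dx\le\int_\Omega\Big(\Lambda-\frac S2-\frac{\gamma_*I}{2\beta^*}\Big)dx\le\|\Lambda\|_1-\delta y.$$
This gives \eqref{mass}.
\end{proof}

We now come to the main theorem. It contains \cite[Theorem 2.3]{LPX}, where \eqref{B2} is stated without $\nabla I$ and for an unspecified $T$, and where \eqref{B3} has the exponent $n$ and a constant that also depends on $\gamma_*$.

\begin{theorem}\label{main}
Let $\theta\in\{0,1\}$ and assume \eqref{initial}. Then \eqref{SIS} has a unique global classical solution, and $S,I>0$ on $\Ob\times(0,\infty)$. There is $M>0$, depending on the parameters and the initial data, such that
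\begin{equation}\label{B1}
\|S(t)\|_\infty+\|I(t)\|_{1,\infty}\le M,\qquad\forall t>0.
\end{equation}
There is $M'>0$, depending only on the parameters, such that
\begin{equation}\label{B2}
\|S(t)\|_\infty+\|I(t)\|_{1,\infty}\le M',\qquad\forall t\ge T:=3+\frac\theta\delta\ln(1+y_0).
\end{equation}
Finally, for every $\chi$,
\begin{equation}\label{B3}
\|I(t)\|_\infty\le Ke^{\beta^*}\Big(1+\frac1{d_I}\Big)^{n/2}\max\{\|I_0\|_\infty,\tilde N\},\qquad\forall t>0.
\end{equation}
\end{theorem}

\begin{proof}
Let $0<\tau\le1$ and $3\tau\le t<T_{\max}$. Let $m\ge1$ be an upper bound for $\int_\Omega(S+I)\,dx$ on $[t-3\tau,t]$. We claim that
\begin{equation}\label{key}
\|S(t)\|_\infty+\|I(t)\|_{1,\infty}\le Cm(1+\chi m)^n.
\end{equation}
In this proof, $C$ and $C_1$ depend only on $\tau,n,\Omega,d_S,d_I,\beta,\gamma$ and $\Lambda$.

For $s\in[t-2\tau,t]$, \eqref{comp} and Lemma \ref{heat}(i) give
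\begin{equation}\label{I}
\|I(s)\|_\infty\le Ke^{\beta^*}\Big(1+\frac1{\tau d_I}\Big)^{n/2}\|I(s-\tau)\|_1\le Cm.
\end{equation}
Hence $|f|\le Cm$ and $g\le Cm$ on this interval. For $s\in[t-\tau,t]$, \eqref{DI} and Lemma \ref{heat}(ii) then give
\begin{equation}\label{gradI}
\|\nabla I(s)\|_\infty\le\frac c{\sqrt\tau}\|I(s-\tau)\|_\infty+2c\sqrt\tau\max_{[s-\tau,s]}\|f\|_\infty\le Cm.
\end{equation}

To bound $S$, let $0<h\le\tau$, $t_0=t-h$ and
$$\Phi=\max_{0\le\sigma\le h}\sigma^{n/2}\|S(t_0+\sigma)\|_\infty<\infty.$$
For $0<\sigma\le h$, apply \eqref{DS} on $[t_0+\sigma/2,t_0+\sigma]$, where $\|S\|_\infty\le(2/\sigma)^{n/2}\Phi$. We estimate its three terms by Lemma \ref{heat}(i), by Lemma \ref{heat}(ii) with \eqref{gradI}, and by $g\le Cm$, respectively:
$$0\le S(t_0+\sigma)\le Cm\,\sigma^{-n/2}+C\chi m\sqrt\sigma\,\sigma^{-n/2}\Phi+Cm\,\sigma.$$
Multiplying by $\sigma^{n/2}$ and taking the maximum, we find
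$$\Phi\le C_1m+C_1\chi m\sqrt h\,\Phi.$$
The choice $h=\tau(1+2C_1\chi m)^{-2}$ gives $\Phi\le2C_1m$. Therefore $\|S(t)\|_\infty\le2C_1mh^{-n/2}$, which proves \eqref{key}.

Now fix $\tau\le1$ with $0<3\tau<T_{\max}$. The quantity $\|S(t)\|_\infty+\|I(t)\|_{1,\infty}$ is bounded on $[0,3\tau]$ by Lemma \ref{local}, and on $[3\tau,T_{\max})$ by \eqref{key} with $m=1+\tilde N$. Thus $T_{\max}=\infty$ and \eqref{B1} holds.

For $t\ge T$, \eqref{mass} lets us use \eqref{key} with $\tau=1$, and with $m=1+N$ if $\theta=0$ or $m=1+\delta^{-1}\|\Lambda\|_1$ if $\theta=1$. This is \eqref{B2}. Finally, \eqref{B3} follows from \eqref{comp} with $a=0$ when $t\le1$, and from the first inequality in \eqref{I} with $\tau=1$, valid for all $s\ge1$, when $t\ge1$.
\end{proof}

\section{Extinction of the Disease for $\mathcal R_0\le1$}

In this section we use the same short-time estimates to study the disease-free equilibrium $(\tilde S,0)$. Here $\tilde S=N/|\Omega|$ if $\theta=0$, while for $\theta=1$ it is the solution of $d_S\Delta\tilde S+\Lambda-\tilde S=0$ with $\partial_\nu\tilde S=0$. The basic reproduction number of \cite{Allen} is
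$$\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}\frac{\int_\Omega\beta\varphi^2\,dx}{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)\,dx}.$$
The next theorem contains \cite[Theorems 3.5, 3.6(ii) and 6.1]{LPX}. Those results give convergence when $\mathcal R_0<1$, or when $\theta=0$ and $\beta\equiv\gamma$, by energy estimates and compactness. For the critical case without cross-diffusion, see \cite{CLL}.

\begin{theorem}
If $\mathcal R_0\le1$, then $(S,I)\to(\tilde S,0)$ uniformly on $\Ob$ as $t\to\infty$. The convergence is exponential if $\mathcal R_0<1$.
\end{theorem}

\begin{proof}
As in \cite{Allen,LPX}, let $\lambda^*$ be the principal Neumann eigenvalue of $-d_I\Delta+\gamma-\beta$, and let $\phi$ be its eigenfunction with $\min\phi=1$. The Rayleigh formula shows that $\lambda^*\ge0$, with strict inequality if $\mathcal R_0<1$. By \eqref{B1},
$$f=(\beta-\gamma)I-\frac{\beta I^2}{S+I}\le(\beta-\gamma)I-kI^2,\qquad k=\frac{\beta_*}M.$$
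Since $\phi^2\ge\phi$, comparison gives $I\le z(t)\phi$, where $z'=-\lambda^*z-kz^2$ and $z(0)=\|I_0\|_\infty$. The function $z$ decreases to $0$, exponentially if $\lambda^*>0$. Using also the first inequality in \eqref{gradI} with $\tau=1$, we have $\|f(s)\|_\infty+\|\nabla I(s)\|_\infty\le Cz(s-1)$ for $s\ge1$.

The difference $v=S-\tilde S$ solves $v_t=d_S\Delta v-\theta v+\chi\nabla\cdot(S\nabla I)-f$. Duhamel's formula on $[t-1,t]$ and \eqref{B1} yield
$$\|v(t)\|_\infty\le e^{-\theta}\|P^S_1v(t-1)\|_\infty+Cz(t-2),\qquad t\ge2.$$
When $\theta=0$ we use Doeblin's argument. Let $\mu=\min G(d_S,\cdot,\cdot)>0$. Writing $G=(G-\mu)+\mu$ and using $\int_\Omega v=-\int_\Omega I$, we obtain
$$\|P^S_1v\|_\infty\le(1-\mu|\Omega|)\|v\|_\infty+\mu\|I\|_1.$$
In both models there is therefore $\rho\in(0,1)$ such that
$$\|v(t)\|_\infty\le\rho\|v(t-1)\|_\infty+Cz(t-2),\qquad t\ge2.$$
Iterating, we conclude that $v\to0$ uniformly, and exponentially if $z$ decays exponentially.
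\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} N. D. Alikakos, An application of the invariance principle to reaction-diffusion equations, \emph{J. Differential Equations} 33 (1979), 201--225.

\bibitem{Allen} L. J. S. Allen, B. M. Bolker, Y. Lou and A. L. Nevai, Asymptotic profiles of the steady states for an SIS epidemic reaction-diffusion model, \emph{Discrete Contin. Dyn. Syst.} 21 (2008), 1--20.

\bibitem{BCCS} S. Bianchini, M. Colombo, G. Crippa and L. V. Spinolo, Optimality of integrability estimates for advection-diffusion equations, arXiv:1702.00321.

\bibitem{BC} H. Brezis and T. Cazenave, A nonlinear heat equation with singular initial data, \emph{J. Anal. Math.} 68 (1996), 277--304.

\bibitem{CGYZ} J. A. Carrillo, D. G\'omez-Castro, Y. Yao and C. Zeng, Asymptotic simplification of aggregation-diffusion equations towards the heat kernel, arXiv:2105.13323.

\bibitem{CW} J. Chu and Z.-A. Wang, Global dynamics of an SIS epidemic model with cross-diffusion: applications to quarantine measures, \emph{Nonlinearity} 38 (2025), 055010.

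\bibitem{CLL} R. Cui, K.-Y. Lam and Y. Lou, Dynamics and asymptotic profiles of steady states of an epidemic model in advective environments, \emph{J. Differential Equations} 263 (2017), 2343--2373.

\bibitem{EI} S. D. Eidel'man and S. D. Ivasishen, Investigation of the Green matrix for a homogeneous parabolic boundary value problem, \emph{Trans. Moscow Math. Soc.} 23 (1970), 179--242.

\bibitem{HW} D. Horstmann and M. Winkler, Boundedness vs.\ blow-up in a chemotaxis system, \emph{J. Differential Equations} 215 (2005), 52--107.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LPW} H. Li, R. Peng and F.-B. Wang, Varying total population enhances disease persistence: qualitative analysis on a diffusive SIS epidemic model, \emph{J. Differential Equations} 262 (2017), 885--913.

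\bibitem{LPX} H. Li, R. Peng and T. Xiang, Dynamics and asymptotic profiles of endemic equilibrium for two frequency-dependent SIS epidemic models with cross-diffusion, arXiv:1707.00869.

\bibitem{LX} H. Li and T. Xiang, On a cross-diffusive SIS epidemic model with power-like nonlinear incidence, arXiv:2208.09571.

\bibitem{LSTZ} Y. Lou, R. B. Salako, Y. Tao and S. Zhou, On a cross-diffusive SIS epidemic model with singular sensitivity, \emph{CSIAM Trans. Life Sci.} 1 (2025), 354--376.

\bibitem{Mora} X. Mora, Semilinear parabolic problems define semiflows on $C^k$ spaces, \emph{Trans. Amer. Math. Soc.} 278 (1983), 21--55.

\bibitem{PZ} R. Peng and X.-Q. Zhao, A reaction-diffusion SIS epidemic model in a time-periodic environment, \emph{Nonlinearity} 25 (2012), 1451--1471.

\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.

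\bibitem{We} F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, \emph{Indiana Univ. Math. J.} 29 (1980), 79--102.

\bibitem{Win10} M. Winkler, Aggregation vs.\ global diffusive behavior in the higher-dimensional Keller--Segel model, \emph{J. Differential Equations} 248 (2010), 2889--2905.

\bibitem{Win13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.

\end{thebibliography}

\end{document}
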